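\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,allcolors=black,bookmarksnumbered=true]{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the characterisation\\ of almost gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Xing recently showed that, over an algebraically closed field, the almost gentle algebras are exactly the algebras with special multiserial trivial extension.
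We give a short proof that works over any field.
It uses only the Leibniz rule for the projection of the trivial extension onto its square-zero part, and the nilpotency of the radical.
As a consequence, we recover the classical characterisation of gentle algebras.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The trivial extension $T(A)=A\ltimes D(A)$ detects whether a finite-dimensional algebra $A$ is gentle: by a theorem of Pogorza{\l}y and Skowro\'nski, this happens exactly when $T(A)$ is special biserial~\cite{PS91}; see also~\cite{Rin97,Sch15}.

Green and Schroll introduced almost gentle algebras as the quadratic monomial members of the class of special multiserial algebras~\cite{vHW84,GS16,GS19}.
They showed, over an arbitrary field, that these algebras have special multiserial trivial extensions, and left the converse as a question~\cite[Corollary~4.4 and Question~4.5]{GS19}.
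Chen and Xing settled it for algebraically closed fields~\cite[Theorem~1.1]{CX26}.
We give an elementary proof of their theorem, with no assumption on the field.

\begin{theorem}
\label{thm:main}
A finite-dimensional algebra $A$ over a field is almost gentle if and only if $T(A)$ is special multiserial.
\end{theorem}

The proof in~\cite{CX26} starts from the structure theorem for symmetric special multiserial algebras~\cite{GS16}.
It reduces all multiplicities to one, treating characteristic two separately, and takes an admissible cut to obtain an almost gentle algebra $\Lambda$ with $T(\Lambda)\cong T(A)$.
It then passes from $\Lambda$ to $A$ by means of Wakamatsu's theorem on isomorphic trivial extensions~\cite{Wak84} and the conjugacy of maximal tori in a linear algebraic group.

None of these steps is needed here.
We keep the given presentation of $T(A)$ and apply to its paths the derivation $\delta\colon(a,f)\mapsto(0,f)$.
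If no subpath of length two of a path $p$ lies in $D(A)$, then $\delta(p)$ is a combination of longer paths.
On the other hand, $\delta$ is the identity on $D(A)$.
It follows that such paths satisfy no linear relation in $A=T(A)/D(A)$, and hence that $A$ is quadratic monomial.
The closest earlier argument is in the proof of~\cite[Proposition~3.4]{CX26}, where the complementary projection $\mathrm{id}-\delta$ is expanded on a power of a special cycle in order to bound its multiplicity.
Our Lemma~\ref{lem:derivation} is an expansion of the same kind, applied to the paths that should form a basis of $A$.

The argument does not use the symmetry of $T(A)$, and it remains valid when $D(A)$ is replaced by any bimodule that is faithful as a left module (Proposition~\ref{prop:converse}).

Section~\ref{sec:preliminaries} fixes the notation and includes a proof of the implication due to Green and Schroll.
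The converse is proved in Section~\ref{sec:proof}.
In Section~\ref{sec:gentle}, we deduce the theorem of Pogorza{\l}y and Skowro\'nski.

\section{Preliminaries}
\label{sec:preliminaries}

Let $\Bbbk$ be any field and put $D=\Hom_\Bbbk(-,\Bbbk)$.
Algebras are unital, algebras and bimodules are finite-dimensional over $\Bbbk$, and Morita equivalences are $\Bbbk$-linear.
A \defn{presentation} of an algebra is an isomorphism with $\Bbbk Q/I$, where $Q$ is a finite quiver and $I$ is an admissible ideal.
In a path $\alpha_1\cdots\alpha_n$, the arrow $\alpha_i$ starts where $\alpha_{i+1}$ ends; products of paths that do not compose are zero.
A path also denotes its image in $\Bbbk Q/I$.

We use two standard facts; see~\cite[Sections~I.6 and~II.3]{ASS06}.
First, Morita equivalent basic algebras are isomorphic.
Second, suppose that orthogonal idempotents $e_i$ with sum $1$ give a basis of $\Lambda/\rad\Lambda$, and that a set $X\subseteq\bigcup_{i,j}e_j(\rad\Lambda)e_i$ gives a basis of $\rad\Lambda/\rad^2\Lambda$.
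Then $\Lambda$ has a presentation with vertices $e_i$ and arrow set $X$.
The quiver is the same, up to isomorphism, for all presentations of $\Lambda$.

\subsection{Special multiserial and almost gentle algebras}

\begin{definition}[\cite{vHW84,GS16,GS19}]
A presentation $\Bbbk Q/I$ is \defn{special multiserial} if the following holds in $\Bbbk Q/I$.
\begin{enumerate}
\item[$(M)$] Given an arrow $\alpha$, at most one arrow $\beta$ satisfies $\alpha\beta\neq0$, and at most one arrow $\gamma$ satisfies $\gamma\alpha\neq0$.
\end{enumerate}
It is \defn{almost gentle} if, in addition, $I$ is generated by paths of length two.
The same terms apply to any algebra Morita equivalent to one with such a presentation.
\end{definition}

Condition $(M)$ will be used in the following form; compare~\cite[Section~2]{GS16}.

\begin{lemma}
\label{lem:paths}
Let $\Bbbk Q/I$ be a special multiserial presentation with radical $J$, and let $p=\alpha_1\cdots\alpha_n$ be a path with $\alpha_i\alpha_{i+1}\neq0$ for $1\leq i<n$.
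A nonzero path of length at least $n$ has the form $pq$ if its leftmost arrow is $\alpha_1$, and the form $qp$ if its rightmost arrow is $\alpha_n$.
In particular,
\[
\alpha_1J^n\subseteq pJ,\qquad J^n\alpha_n\subseteq Jp.
\]
\end{lemma}

\begin{proof}
By $(M)$, only $\alpha_{i+1}$ can stand immediately to the right of $\alpha_i$ in a nonzero path, and only $\alpha_i$ can stand immediately to the left of $\alpha_{i+1}$.
The inclusions follow because $J^n$ is spanned by the paths of length at least $n$.
\end{proof}

\subsection{Trivial extensions}

Given an $A$-$A$-bimodule $N$, we write $A\ltimes N$ for the algebra $A\oplus N$ with product $(a,u)(b,v)=(ab,av+ub)$.
Its radical is $\rad A\oplus N$, and its quotient by the ideal $N$ is $A$.
The \defn{trivial extension} $T(A)$ is the case $N=D(A)$, with the actions $(afb)(x)=f(bxa)$.
Since $(af)(1)=f(a)$, the left $A$-module $D(A)$ is faithful.

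The next result is due to Green and Schroll.
For completeness, we verify it on their generators.

\begin{proposition}[{\cite[Theorem~4.3 and Corollary~4.4]{GS19}}]
\label{prop:forward}
If $A=\Bbbk Q/I$ is an almost gentle presentation, then $T(A)$ has a special multiserial presentation.
\end{proposition}

\begin{proof}
The nonzero paths $p$ form a basis of $A$; let the $p^*$ be the dual basis.
Call a nonzero path \defn{maximal} if it is not a proper subpath of a nonzero path.
For an arrow $\alpha$, we have
\[
\alpha p^*=\begin{cases}q^*&\text{if }p=q\alpha,\\0&\text{otherwise,}\end{cases}
\qquad
p^*\alpha=\begin{cases}q^*&\text{if }p=\alpha q,\\0&\text{otherwise.}\end{cases}
\]
Thus $\rad^2T(A)$ is spanned by $\rad^2A$ and the $q^*$ with $q$ not maximal.
So $T(A)$ has a presentation whose arrows are those of $Q$ together with an arrow $m^*$, from the end of $m$ to its start, for each maximal path $m$.

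The displayed formulas and $D(A)^2=0$ give $(M)$ for the arrows $m^*$.
Let $\alpha$ be an arrow of $Q$.
By Lemma~\ref{lem:paths}, at most one maximal path has the form $q\alpha$, so $\alpha m^*\neq0$ for at most one $m$.
If $\alpha\beta\neq0$ for an arrow $\beta$ of $Q$, then $\beta$ is unique and there is no such $m$: indeed $q\alpha\neq0$ implies $q\alpha\beta\neq0$, as $I$ is generated by paths of length two.
This gives one half of $(M)$ for $\alpha$, and the other half is symmetric.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $N$ be an $A$-$A$-bimodule that is faithful as a left module, and suppose that $B=A\ltimes N$ has a special multiserial presentation $B=\Bbbk Q/I$.
No compatibility between this presentation and the decomposition $B=A\oplus N$ is assumed.
Put $J=\rad B$.
For $x\in B$, we have
\begin{align}
x\in xJ+Jx&\ \Longrightarrow\ x=0,\label{eq:nilpotent}\\
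x\notin N&\ \Longrightarrow\ x\gamma\neq0\ \text{ for some arrow }\gamma.\label{eq:faithful}
\end{align}
Indeed, iterating $x\in xJ+Jx$ puts $x$ in every power of $J$.
If $x\notin N$, then $xN\neq0$ by faithfulness, and \eqref{eq:faithful} follows from $N\subseteq J=\sum_\gamma\gamma B$.

\subsection{The derivation of a split extension}

The projection
\[
\delta\colon B\longrightarrow B,\qquad(a,u)\longmapsto(0,u)
\]
satisfies $\delta(xy)=\delta(x)y+x\delta(y)$; it is the usual Euler derivation of the grading $B=A\oplus N$.
It takes values in $N$ and is the identity on $N$.

We call a path $\alpha_1\cdots\alpha_n$ of $Q$ \defn{permitted} if $n\geq2$ and $\alpha_i\alpha_{i+1}\notin N$ for $1\leq i<n$.

\begin{lemma}
\label{lem:derivation}
Every permitted path $p$ satisfies $\delta(p)\in pJ+Jp$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be arrows with $\alpha\beta\notin N$, and let $u\in N$.
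Since $u\in J$, Lemma~\ref{lem:paths} gives $\alpha u=\alpha\beta(c+z)$ with $c\in\Bbbk$ and $z\in J$.
If $c$ were nonzero, then $c+z$ would be invertible and $\alpha\beta=\alpha u(c+z)^{-1}$ would lie in $N$.
So $c=0$.
This and the symmetric argument show that
\begin{equation}
\label{eq:local}
\alpha N\subseteq\alpha\beta J,\qquad N\beta\subseteq J\alpha\beta.
\end{equation}

For $p=\alpha_1\cdots\alpha_n$, the Leibniz rule reads
\[
\delta(p)=\sum_{i=1}^n\alpha_1\cdots\alpha_{i-1}\,\delta(\alpha_i)\,\alpha_{i+1}\cdots\alpha_n.
\]
The first term lies in $Jp$, by \eqref{eq:local} for $\alpha_1\alpha_2$.
For $i\geq2$, applying \eqref{eq:local} to $\alpha_{i-1}\alpha_i$ and then Lemma~\ref{lem:paths} shows that the $i$th term lies in
\[
\alpha_1\cdots\alpha_i\,J\,\alpha_{i+1}\cdots\alpha_n\subseteq\alpha_1J^n\subseteq pJ.\qedhere
\]
\end{proof}

\subsection{Permitted paths in the quotient}

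\begin{proposition}
\label{prop:independent}
The permitted paths are linearly independent in $B/N$.
\end{proposition}

\begin{proof}
We first show, by induction on $n$, that a permitted path $p=\alpha_1\cdots\alpha_n$ does not lie in $N$.
For $n=2$ this is the definition.
For $n>2$, induction and \eqref{eq:faithful} give an arrow $\gamma$ with $\alpha_1\cdots\alpha_{n-1}\gamma\neq0$.
Condition $(M)$ forces $\gamma=\alpha_n$, so $p\neq0$.
If $p$ were in $N$, we would have $p=\delta(p)\in pJ+Jp$ by Lemma~\ref{lem:derivation}, contradicting \eqref{eq:nilpotent}.

Now suppose that $x=\sum_qc_qq\in N$, where the sum is over a nonempty finite set of permitted paths and every $c_q$ is nonzero.
Let $p$ be a shortest path in this set, of length $n$.
Lemma~\ref{lem:derivation} gives $x=\delta(x)\in J^{n+1}$.
Discarding the paths of length greater than $n$, we obtain
\[
y=\sum_{q\text{ of length }n}c_qq\ \in\ J^{n+1}.
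\]
Since $p\notin N$, there is an arrow $\gamma$ with $p\gamma\neq0$.
By Lemma~\ref{lem:paths} applied to $p\gamma$, we have $q\gamma=0$ for each path $q\neq p$ of length $n$, and $J^{n+1}\gamma\subseteq Jp\gamma$.
Hence $c_p\,p\gamma=y\gamma\in Jp\gamma$, again contradicting \eqref{eq:nilpotent}.
\end{proof}

\begin{proposition}
\label{prop:converse}
Let $N$ be an $A$-$A$-bimodule that is faithful as a left module.
If $A\ltimes N$ has a special multiserial presentation, then $A$ has an almost gentle presentation.
\end{proposition}

\begin{proof}
Keep the notation above.
The arrows of $Q$ span $J/(J^2+N)=\rad A/\rad^2A$, so some subset $S$ of them gives a basis of this space.
Let $Q'$ be the subquiver with all the vertices of $Q$ and with arrow set $S$.
Then $\Bbbk Q'\to B/N=A$ is surjective with admissible kernel.
This kernel contains the ideal $I'$ generated by those paths of length two in $Q'$ whose images lie in $N$.

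The algebra $\Bbbk Q'/I'$ has a basis consisting of the vertices, the arrows in $S$, and the permitted paths of $Q'$.
Consider a linear combination of these that vanishes in $B/N$.
Reduction modulo $J$ shows that the coefficients of the vertices are zero.
Reduction modulo $J^2+N$ then does the same for the arrows, and Proposition~\ref{prop:independent} for the permitted paths.
Thus $A\cong\Bbbk Q'/I'$.
A path of length two in $Q'$ that is outside $I'$ is nonzero in $B$, so this presentation inherits $(M)$ from $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an idempotent $e\in A$ such that $AeA=A$ and $eAe$ is basic.
Then $T(A)eT(A)=T(A)$, so $T(A)$ is Morita equivalent to $eT(A)e\cong T(eAe)$.
The latter algebra is basic, having the same semisimple quotient as $eAe$.
We may therefore assume that $A$ and $T(A)$ are both basic, in which case the two properties in the theorem refer to presentations of $A$ and $T(A)$ themselves.

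\smallskip
\noindent\underline{$(\Rightarrow)$}\quad
This is Proposition~\ref{prop:forward}.

\smallskip
\noindent\underline{$(\Leftarrow)$}\quad
Apply Proposition~\ref{prop:converse} with $N=D(A)$.
\end{proof}

\begin{remark}
Both faithfulness and the splitting matter in Proposition~\ref{prop:converse}.
The algebra $A=\Bbbk[x]/(x^3)$ is not almost gentle, although $A\ltimes0$ is special multiserial.
It is also the quotient of the special multiserial algebra $\Bbbk[x]/(x^6)$ by the square-zero ideal $(x^3)$, which is faithful over $A$; this extension does not split.
\end{remark}

\section{Consequences for gentle algebras}
\label{sec:gentle}

A special multiserial presentation is \defn{special biserial} if at most two arrows start, and at most two end, at each vertex.
An almost gentle presentation is \defn{gentle} if it is special biserial and each arrow has zero product with at most one composable arrow on each side.
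As before, these terms extend to algebras by Morita equivalence.

\begin{corollary}[\cite{PS91}]
An algebra $A$ is gentle if and only if $T(A)$ is special biserial.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, either condition makes $A$ almost gentle and $T(A)$ special multiserial.
So we may assume that $A$ is basic, and it suffices to show that any almost gentle presentation $A=\Bbbk Q/I$ is gentle exactly when $T(A)$ is special biserial.

For a vertex $i$, let $G_i$ be the bipartite graph with the arrows $\alpha$ ending at $i$ on one side, the arrows $\beta$ starting at $i$ on the other, and an edge whenever $\beta\alpha\neq0$.
A loop at $i$ appears on both sides.
By $(M)$, each component of $G_i$ is a single node or a single edge.
The presentation fails to be gentle exactly when some $G_i$ has three nodes on one side, or has a node that is not joined to two nodes on the other side.
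This happens exactly when some $G_i$ has at least three components.

Consider now the quiver of $T(A)$ found in the proof of Proposition~\ref{prop:forward}.
An isolated vertex of $Q$ carries a single loop there.
At any other vertex $i$, the outgoing arrows are those of $Q$ and the $m^*$ for which $m$ ends at $i$.
Taking leftmost arrows identifies these paths $m$ with the isolated nodes $\alpha$ on the first side of $G_i$.
So the number of outgoing arrows at $i$ is the number of components of $G_i$, and by symmetry so is the number of incoming arrows.
The assertion follows.
\end{proof}

\paragraph{Use of AI.}
This paper, including its proofs, was written by an AI model.

\end{document}
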